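\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}

\begin{document}

\title[The corner bound for the Neumann--Poincar\'e operator]
{An elementary proof of the corner bound for the Neumann--Poincar\'e operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perfekt and Putinar bounded the essential spectrum of the
Neumann--Poincar\'e operator of a curvilinear polygon, acting on the Sobolev
space of order $1/2$, in terms of the angles. A short proof of their theorem
is given. Minkowski's inequality bounds the operator on $L^q$ modulo compact
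operators, an argument of Krein and Lax carries the bound to the Sobolev
space, and letting $q\to\infty$ gives the right constant. The proof covers all
$C^{1,\alpha}$-smooth curvilinear polygons, with no condition on the sum or
the convexity of the angles.
\end{abstract}
\maketitle

\section{Introduction}

The double layer potential $K$ of a planar curve $\Gamma$ ceases to be compact
when $\Gamma$ has a corner, and the size of this defect has been studied since
Carleman's thesis \cite{Car}. The answer depends on the function space. On
continuous functions, Radon \cite{Rad} found the essential spectral radius to
be $\max_j|1-\theta_j/\pi|$, where $\theta_j$ are the interior angles. On
$L^q(\Gamma)$ the radius is larger and the essential spectrum is not real; see
Shelepov \cite{She} and I.~Mitrea \cite{Mit}. On the energy space
$H^{1/2}(\Gamma)$ the spectrum is real, and the main theorem of Perfekt and
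Putinar \cite{PP14} says that Radon's number bounds its essential part. Their
hypotheses are that $\Gamma$ is a $C^{1,\alpha}$-smooth curvilinear polygon
whose angles, suitably labelled, satisfy
\begin{equation}\label{eq:old}
0<\theta_j<\pi \quad (1\le j\le N),\qquad
\sum_{j=1}^{N-1}(\pi-\theta_j)+\pi+\theta_N\le 2\pi .
\end{equation}

The proof in \cite{PP14} passes to the Beurling--Ahlfors operator
$\overline{T_\Omega}$, maps the domain conformally onto an unbounded convex
one, establishes the regularity of this map at the corners, and applies a
theorem of Krushkal \cite{Kru} from quasiconformal mapping theory. The same
authors later showed that for $C^2$ arcs and arbitrary angles the essential
spectrum is the whole symmetric interval determined by Radon's number
\cite{PP17}. That proof combines their conformal mapping lemmas with the
spectral resolution of a wedge and a localization in $H^{1/2}$. Bonnetier and
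Zhang \cite{BZ} treat one straight corner by means of Weyl sequences and an
auxiliary elliptic system. The most elementary earlier route known to us is
the $T$-coercivity method of Bonnet-Ben Dhia, Chesnel and Ciarlet \cite{BCC}
for the corresponding transmission problem. There one constructs a reflection
across the curve near each boundary point, estimates its effect on the energy,
and glues the local estimates by a partition of unity. The recent blow-up
principle of Jung \cite{Jun} concerns the opposite inclusion.

All of these arguments analyze the corner in the energy norm. The point of
this note is that, for the upper bound, one need not do so. Near a vertex, $K$
is an average of dilations, with total mass $|1-\theta_j/\pi|$, plus a weakly
singular operator. Dilation by $r$ has norm $r^{-1/q}$ on $L^q$, which tends to
$1$ as $q\to\infty$. On the other hand $H^{1/2}(\Gamma)\subset L^q(\Gamma)$ for
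every finite $q$, and the symmetry of $K$ lets a bound for the essential
spectrum pass through this embedding with no loss in the constant. No mapping
or reflection of the domain, model spectrum, or partition of unity is needed,
and \eqref{eq:old} plays no part.

\begin{maintheorem}
Every $C^{1,\alpha}$-smooth curvilinear polygon $\Omega$, with interior angles
$\theta_1,\dots,\theta_N\in(0,2\pi)$, satisfies
\[
|\sess(K)|=|\sess(\overline{T_\Omega})|\le\max_{1\le j\le N}|1-\theta_j/\pi| .
\]
Here $K$ acts on $H^{1/2}(\partial\Omega)$ and $\overline{T_\Omega}$ on the
Bergman space of $\Omega$.
\end{maintheorem}

Under \eqref{eq:old} this is exactly the theorem of \cite{PP14}. The
ingredients of the proof are classical. The splitting of the kernel at a
corner goes back to Carleman and Radon, and much more is known on $L^q$ than we
use \cite{She,Mit}. The passage between two norms is due to Krein \cite{Kre}
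and Lax \cite{Lax}; see \cite{Nie,Ita} for essential spectra and \cite{KPS,KP}
for applications to layer potentials. Closest in spirit is the work of
de Le\'on-Contreras and Perfekt \cite{LP} on polyhedra, where weighted $L^2$
spaces approaching a critical exponent are a tool for studying the energy
space. What is offered here is the observation that these ingredients alone
prove the theorem.

Section \ref{sec:prelim} lists the textbook facts that we use, all of which
hold on any Lipschitz Jordan domain. Section \ref{sec:transfer} proves the
lemma of Krein and Lax and compares $K$ with $\overline{T_\Omega}$. Section
\ref{sec:bounds} contains the $L^q$ estimate and the proof of the theorem.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega\subset\C$ be a bounded Lipschitz domain whose boundary $\Gamma$ is
a Jordan curve, with arc length $\sigma$, outward unit normal $n$ and unit
tangent $\tau=in$. It is a \emph{$C^{1,\alpha}$-smooth curvilinear polygon},
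$0<\alpha<1$, if $\Gamma$ consists of finitely many regular arcs, of class
$C^{1,\alpha}$ up to their end points, which meet at vertices $a_1,\dots,a_N$
with interior angles $\theta_j\in(0,2\pi)$.

The Neumann--Poincar\'e operator, normalized as in \cite{PP14}, is
\[
Kf(x)=\pv\int_\Gamma k(x,y)f(y)\,d\sigma(y),\qquad
k(x,y)=\frac1\pi\,\partial_{n_y}\log|x-y|=\frac1\pi\im\frac{\tau(y)}{y-x}.
\]
The single layer potential and the antilinear Beurling--Ahlfors operator are
\[
Sg(z)=-\frac1{2\pi}\int_\Gamma\log|z-y|\,g(y)\,d\sigma(y),\qquad
\overline{T_\Omega}f(z)=\pv\frac1\pi\int_\Omega
\frac{\overline{f(\zeta)}}{(\zeta-z)^2}\,dA(\zeta).
\]
The latter acts on the Bergman space $L^2_a(\Omega)$ of square integrable
holomorphic functions, regarded as a real Hilbert space. As $k$ is real, we
may also take all spaces on $\Gamma$ to be real. Spectra are those of the
complexified operators. The set $\sess(A)$ consists of those $\lambda$ for
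which $A-\lambda$ is not Fredholm, and $|\sess(A)|$ is the largest modulus of
its points. We write $\langle\cdot,\cdot\rangle$ for the $L^2(\Gamma)$-pairing
and $K^*$ for the adjoint with respect to it.

A dilation of $\Omega$ replaces $K$ and $\overline{T_\Omega}$ by similar
operators, so we assume that $\Omega$ has diameter less than $1$. The following
facts are standard; see \cite{Ver}, \cite{Cos}, \cite[Chapters 3 and 6--8]{McL}
and \cite[Chapter 6]{Ste}.

\begin{itemize}
\item[(A)] $K$ is bounded on $H^{1/2}(\Gamma)$. The map
$S:H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ is an isomorphism, and
$(g,h)=\langle Sg,h\rangle$ is a scalar product giving an equivalent norm on
$H^{-1/2}(\Gamma)$. Plemelj's formula $KS=SK^*$ holds; that is, $K^*$ is
self-adjoint in this scalar product.

\item[(B)] The map $g\mapsto Sg|_\Omega$ is an isomorphism of
$H^{-1/2}(\Gamma)$ onto the harmonic functions in $H^1(\Omega)$. These are all
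the harmonic functions with $\nabla u\in L^2(\Omega)$. The interior normal
derivative of $Sg$ is $\frac12(g-K^*g)$, in the sense that
\[
\int_\Omega\nabla Sg\cdot\nabla\phi\,dA=\tfrac12\langle\phi,g-K^*g\rangle,
\qquad\phi\in C_c^\infty(\C).
\]

\item[(C)] For $2\le q<\infty$ the embedding
$H^{1/2}(\Gamma)\subset L^q(\Gamma)$ is continuous and dense. By duality, so is
$L^p(\Gamma)\subset H^{-1/2}(\Gamma)$, where $1/p+1/q=1$.
\end{itemize}

\section{The transfer lemmas}\label{sec:transfer}

The first lemma moves the Fredholm property from one norm to another. Its
argument is that of Krein \cite{Kre} and Lax \cite{Lax}.

\begin{lemma}\label{lem:lax}
Let $X$ be a Banach space, continuously and densely embedded in a Hilbert
space $H$, and let $A$ be a bounded self-adjoint operator on $H$. Suppose that
$AX\subset X$ and that $A:X\to X$ is the sum of an invertible and a compact
operator. Then $A$ is Fredholm on $H$.
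\end{lemma}

\begin{proof}
The space $E=X\cap\ker A$ has finite dimension. Let $P$ be the orthogonal
projection of $H$ onto $E$. It is bounded and of finite rank on $X$ as well,
and $PA=(AP)^*=0$. If $x\in X$ and $(A+P)x=0$, then applying $P$ gives $Px=0$.
Hence $Ax=0$, and so $x=Px=0$. By the Fredholm alternative, $A+P$ has a bounded
inverse $B$ on $X$.

Like $A+P$, the operator $B$ and its powers are symmetric in the scalar product
of $H$. For $x\in X$ with $\|x\|_H=1$ we therefore have
$\|Bx\|_H^2=(B^2x,x)\le\|B^2x\|_H$, and by iteration
\[
\|Bx\|_H^{2^n}\le\|B^{2^n}x\|_H\le C\,\|B\|_{X\to X}^{2^n}\,\|x\|_X ,
\]
where $C$ is the norm of the embedding. Taking roots and letting $n\to\infty$
gives $\|Bx\|_H\le\|B\|_{X\to X}$. Thus $B$ extends to a bounded operator on
$H$, which by density is the inverse of $A+P$. Since $P$ has finite rank, $A$
is Fredholm on $H$.
\end{proof}

The second lemma is needed only for the part of the theorem that concerns
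$\overline{T_\Omega}$. The relation between the two operators goes back to
Bergman and Schiffer \cite{BS}; see \cite{KPS} for smooth domains and
\cite{PP14} for Lipschitz domains. We obtain it directly from the jump formula.

\begin{lemma}\label{lem:beurling}
The operator $\overline{T_\Omega}$ is bounded on $L^2_a(\Omega)$ and has the
same essential spectrum as $K:H^{1/2}(\Gamma)\to H^{1/2}(\Gamma)$.
\end{lemma}

\begin{proof}
Put $Vg=\partial Sg|_\Omega$, where $\partial=\partial/\partial z$. Every
$f\in L^2_a(\Omega)$ has a primitive $\Phi$, and $f=\partial(2\re\Phi)$. So by
(B), $V:H^{-1/2}(\Gamma)\to L^2_a(\Omega)$ is bounded and onto, with a
one-dimensional kernel corresponding to the constants.

Fix $g$, let $h=\frac12(g-K^*g)$, and let $F$ be $Vg$ extended by zero to $\C$.
The identity in (B) says that, as distributions on $\C$,
\[
h\,d\sigma=-\Div(\chi_\Omega\nabla Sg)=-2(\bar\partial F+\partial\overline F).
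\]
Convolve with $\partial(-\frac1{2\pi}\log|z|)=-\frac1{4\pi z}$. Since
$\bar\partial\frac1z=\pi\delta_0$ and $\partial\frac1z=-\pv\frac1{z^2}$, we get
\[
\partial Sh=\frac12F-\frac1{2\pi}\Big(\pv\frac1{z^2}\Big)*\overline F .
\]
In $\Omega$ this reads $Vh=\frac12(Vg-\overline{T_\Omega}Vg)$. In other words,
\[
VK^*=\overline{T_\Omega}\,V .
\]
By the open mapping theorem, $\overline{T_\Omega}$ is bounded on
$L^2_a(\Omega)$. Since $V$ is Fredholm,
$\sess(\overline{T_\Omega})=\sess(K^*)=\sess(K)$.
\end{proof}

\section{Spectral bounds for curvilinear polygons}\label{sec:bounds}

For $0<\theta<2\pi$ and $r\ge0$, set
\[
\kappa_\theta(r)=\frac1\pi\im\frac1{r-e^{i\theta}}
=\frac{\sin\theta}{\pi|r-e^{i\theta}|^2}.
\]
This function is bounded, does not change sign, and is $O(r^{-2})$ at infinity.
It is the derivative of $\frac1\pi\arg(r-e^{i\theta})$, and the argument runs
from $\theta-\pi$ to $0$. Dominated convergence therefore gives
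\begin{equation}\label{eq:limit}
\mu_q(\theta):=\int_0^\infty|\kappa_\theta(r)|\,r^{-1/q}\,dr
\longrightarrow|1-\theta/\pi|,\qquad q\to\infty .
\end{equation}

\begin{lemma}\label{lem:Lq}
Let $\Omega$ be a $C^{1,\alpha}$-smooth curvilinear polygon and let
$2\le q<\infty$. Then $K=M+R$ on $L^q(\Gamma)$, where
$\|M\|\le\max_j\mu_q(\theta_j)$ and $R$ is compact.
\end{lemma}

\begin{proof}
Call the two subarcs of length $\delta$ issuing from a vertex its \emph{legs}.
Fix $\delta$ so small that two different legs meet only if they issue from the
same vertex, and then only there. At a vertex of angle $\theta$, parametrize
the legs by arc length from the vertex as $\gamma_\pm:[0,\delta]\to\Gamma$,
with signs chosen so that $\tau=\pm\gamma_\pm'$. Then
$\gamma_-'(0)=e^{i\theta}\gamma_+'(0)$.

Define a kernel $m$ on each such pair of legs by
\[
m(\gamma_\mp(s),\gamma_\pm(t))=\frac1s\,\kappa_\theta(t/s)
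=\frac1\pi\im\frac1{t-se^{i\theta}},\qquad 0<s,t\le\delta,
\]
and let $m=0$ elsewhere on $\Gamma\times\Gamma$. The integral operator $M$ with
this kernel satisfies
\[
Mf(\gamma_\mp(s))=\int_0^\infty\kappa_\theta(r)f_\pm(rs)\,dr,
\]
where $f_\pm$ is $f\circ\gamma_\pm$ extended by zero to $(0,\infty)$. Since
$\|f_\pm(r\,\cdot)\|_q=r^{-1/q}\|f_\pm\|_q$, Minkowski's inequality gives
$\|(Mf)_\mp\|_q\le\mu_q(\theta)\|f_\pm\|_q$. Summing $q$th powers over all legs
gives the bound for $\|M\|$.

Next we show that
\begin{equation}\label{eq:weak}
|k(x,y)-m(x,y)|\le C|x-y|^{\alpha-1}.
\end{equation}
Both kernels are bounded away from the diagonal. By compactness it suffices to
take $x$ and $y$ close to a given point of $\Gamma$, which leaves two cases.

In the first, $x=\gamma(s)$ and $y=\gamma(t)$ lie on one short $C^{1,\alpha}$
arc, parametrized by arc length, and $m(x,y)=0$. Then
$y-x=\gamma'(t)(t-s)(1+O(|t-s|^\alpha))$. As $t-s$ is real,
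$k(x,y)=O(|t-s|^{\alpha-1})$. This gives \eqref{eq:weak}, because
$|x-y|\le|t-s|$.

In the second, $x=\gamma_\mp(s)$ and $y=\gamma_\pm(t)$ lie on the two legs of
a vertex, with $s$ and $t$ small. Then
\[
y-x=\gamma_\pm'(t)\,(t-se^{\pm i\theta})+O((s+t)^{1+\alpha}),\qquad
|t-se^{\pm i\theta}|\ge(s+t)\sin(\theta/2).
\]
Consequently
\[
k(x,y)=\pm\frac1\pi\im\frac1{t-se^{\pm i\theta}}+O((s+t)^{\alpha-1}).
\]
For either sign the first term is $m(x,y)$, and $|x-y|\le s+t$. This proves
\eqref{eq:weak}.

Thus $R=K-M$ is weakly singular, and hence compact. Indeed, by Schur's test the
part of its kernel where $|x-y|<\varepsilon$ gives an operator of norm
$O(\varepsilon^\alpha)$. The remaining kernel is bounded, so it is a limit in
$L^q(\Gamma\times\Gamma)$ of kernels of finite rank, and by H\"older's
inequality the corresponding operators converge in norm. The same estimates
show that the integral defining $Kf$ converges absolutely almost everywhere for
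$f\in L^q(\Gamma)$.
\end{proof}

The three lemmas now give the result.

\begin{theorem}\label{thm:main}
Every $C^{1,\alpha}$-smooth curvilinear polygon $\Omega$, with interior angles
$\theta_1,\dots,\theta_N\in(0,2\pi)$, satisfies
\[
|\sess(K)|=|\sess(\overline{T_\Omega})|\le\max_{1\le j\le N}|1-\theta_j/\pi| .
\]
Here $K$ acts on $H^{1/2}(\partial\Omega)$ and $\overline{T_\Omega}$ on the
Bergman space of $\Omega$.
\end{theorem}

\begin{proof}
The equality is Lemma \ref{lem:beurling}. By (A) the spectrum of $K$ is real,
so let $\lambda\in\R$ with $|\lambda|>\max_j|1-\theta_j/\pi|$. By
\eqref{eq:limit} there is a finite $q\ge2$ with
$\max_j\mu_q(\theta_j)<|\lambda|$. Lemma \ref{lem:Lq} shows that on
$L^q(\Gamma)$ the operator $K-\lambda=(M-\lambda)+R$ is the sum of an
invertible and a compact operator. The same is then true of its adjoint on
$L^p(\Gamma)$, $1/p+1/q=1$. By (C), this adjoint is the restriction of
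$K^*-\lambda:H^{-1/2}(\Gamma)\to H^{-1/2}(\Gamma)$.

Apply Lemma \ref{lem:lax} with $A=K^*-\lambda$, $X=L^p(\Gamma)$, and
$H=H^{-1/2}(\Gamma)$ equipped with the scalar product of (A). It shows that
$K^*-\lambda$ is Fredholm on $H^{-1/2}(\Gamma)$. Hence $K-\lambda$ is Fredholm
on $H^{1/2}(\Gamma)$.
\end{proof}

We close with a comment on the constant. It is attained for $C^2$ arcs by
\cite{PP17}, a result that is neither used nor reproved here. The proof above
explains why it agrees with Radon's constant for the supremum norm: although
$H^{1/2}(\Gamma)$ contains unbounded functions, it lies in every $L^q(\Gamma)$
with $q<\infty$. The norms of these embeddings blow up as $q\to\infty$, but
they disappear when roots are taken in Lemma \ref{lem:lax}.

\end{document}
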